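\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Inv}{Inv}

\title{Deciding invertibility by inversions of prescribed size:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph is to reverse every arc that it spans.
An oriented graph is {\it $(=p)$-invertible} if it becomes acyclic after inverting some sets of size exactly $p$.
Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald and Silva determined when two tournaments of order $n \geq p+2$ are linked by such inversions. They deduced that $(=p)$-invertibility of oriented graphs of order $n$ is decidable in polynomial time whenever $p \neq n-1$.

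We give a short, self-contained proof of these results.
One elimination argument replaces the four linear-algebraic arguments for the residues of $p$ modulo $4$, and one extremal argument replaces the auxiliary orientation problem.
The resulting criterion consists of two inequalities and can be tested in linear time.

\medskip
\noindent{\bf Keywords:} inversion; oriented graph; tournament; acyclicity; parity.
\end{abstract}

\section{Introduction}

Any oriented graph can be made acyclic by reversing arcs one at a time.
Belkhechine et al.~\cite{BBBP} proposed a coarser operation, the {\bf inversion} of a vertex set $X$, which reverses at once all the arcs spanned by $X$.
Deciding whether $k$ inversions suffice to reach an acyclic digraph is NP-complete for each fixed $k \geq 1$, by results of Bang-Jensen, da Silva and Havet~\cite{BSH} and of Alon et al.~\cite{APSSW}.
Yuster~\cite{Yuster} studied how many inversions are needed when the inverted sets have size at most $p$.

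If the sets must have size exactly $p$, an acyclic digraph may be out of reach.
An oriented graph is called {\bf $(=p)$-invertible} when some sequence of such {\bf $(=p)$-inversions} makes it acyclic.
This notion is due to Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald and Silva~\cite{BHHRRS}, who showed that it can be decided in polynomial time unless the order is $p+1$.
The purpose of this note is to give a simpler proof of that theorem and of the characterizations on which it rests.

\subsection{Overview of the results}

Theorems~\ref{thm:equiv} to~\ref{thm:even} below, together with Corollary~\ref{cor:equiv}, are the results of~\cite{BHHRRS} on invertibility. They are numbered as in the arXiv version, to which all our references point.

\subsubsection{Tournaments}

For a tournament $T$ on $[n]$, let $F(T)$ be the set of its {\bf forward} arcs, namely the arcs $ij$ with $i<j$. Let $F(T,i)$ be the set of forward arcs having $i$ as an end.

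\begin{theorem}\label{thm:equiv}
Let $p \geq 2$ and $n \geq p+2$, and let $T_1$ and $T_2$ be tournaments on $[n]$.
Some sequence of $(=p)$-inversions turns $T_1$ into $T_2$ if and only if both of the following hold:
\begin{itemize}
\item if $p$ is odd, then $|F(T_1,i)| \equiv |F(T_2,i)| \pmod 2$ for all $i \in [n-1]$;
\item if $p \equiv 0$ or $1 \pmod 4$, then $|F(T_1)| \equiv |F(T_2)| \pmod 2$.
\end{itemize}
\end{theorem}

In~\cite{BHHRRS} these conditions are listed as four cases. For $p \equiv 1 \pmod 4$, the last congruence is misprinted there as an equality, although the proof concerns the congruence. The assumption $p \geq 2$, which is made in that proof, is needed because inverting a single vertex has no effect.

\begin{corollary}\label{cor:equiv}
For $p\geq 2$ and $n \geq p+2$, linear time suffices to test whether two tournaments on $[n]$ are linked by $(=p)$-inversions.
\end{corollary}

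\begin{theorem}\label{thm:tournament}
Let $p \geq 2$ and let $T$ be a tournament of order $n \geq p+2$.
If $p$ is even, then $T$ is $(=p)$-invertible.
If $p$ is odd, then $T$ is $(=p)$-invertible if and only if exactly $\lceil n/2 \rceil$ of its vertices have even out-degree.
\end{theorem}

\subsubsection{General oriented graphs}

\begin{theorem}\label{thm:algo}
Given an integer $p \geq 1$ and an oriented graph $D$ with $|V(D)| \neq p+1$, one can decide in polynomial time whether $D$ is $(=p)$-invertible.
\end{theorem}

\begin{theorem}\label{thm:even}
If $p \geq 2$ is even, then all oriented graphs with at least $p+2$ vertices are $(=p)$-invertible.
\end{theorem}

The exception in Theorem~\ref{thm:algo} cannot be removed unless $\mathrm{P}=\mathrm{NP}$.
Inverting $V(D) \setminus \{x\}$ amounts to reversing the arcs at $x$ (``pushing'' $x$) and then reversing all arcs.
So, as observed in~\cite{BHHRRS}, the excluded case asks whether pushes can make $D$ acyclic, which Klostermeyer~\cite{Klo} proved NP-complete.
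We neither use nor reprove this earlier result.

For odd $p$, we derive Theorem~\ref{thm:algo} from an explicit criterion.
A {\bf co-component} of an oriented graph $D$ is the vertex set of a component of the complement of its underlying graph.
For a co-component $C$, put
\[
    s(C) = \binom{|C|}{2} + \bigl|\{uv \in A(D) \mid u \in C,\ v \notin C\}\bigr|.
\]
Let $a(D)$ be the number of co-components $C$ with $s(C)$ odd, and let $b(D)$ be the number of those with $|C|+s(C)$ odd.

\begin{theorem}\label{thm:criterion}
Let $p \geq 3$ be odd. An oriented graph $D$ of order $n \geq p+2$ is $(=p)$-invertible if and only if
$a(D) \leq \lfloor n/2 \rfloor$ and $b(D) \leq \lceil n/2 \rceil$.
\end{theorem}

\subsubsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:equiv} in~\cite{BHHRRS} computes the span over $\mathbb{F}_2$ of the cliques of order $p$ separately for each residue of $p$ modulo $4$. Each case uses its own family of independent vectors, and Theorem~\ref{thm:tournament} is also obtained case by case.
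The dimension of this span is in fact given by Wilson's theorem on inclusion matrices~\cite{Wilson}.
From that theorem, Dammak et al.~\cite{DLPS} and Ben Amira, Dammak and Si Kaddour~\cite{BDS} obtained the orthogonal complement of the span, again residue by residue.
Jerrum and Meeks~\cite{JM} described the same complement for large $n$ by Ramsey-type arguments.
Thus the statement of our Lemma~\ref{lem:cliques} is known.
We prove it for all $p$ at once, without bases, ranks or duality, by pushing all edges onto two fixed vertices.

For general oriented graphs, the authors of~\cite{BHHRRS} set up an auxiliary orientation problem, solve it for connected graphs, and then distribute a target value among the components (Lemma~3.10 to Lemma~3.13 there).
Theorem~\ref{thm:criterion} is an explicit form of the test they arrive at. We prove it by looking at a single extremal tournament containing $D$.

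Several elementary devices are taken from~\cite{BHHRRS}:
the sums of two and of four cliques used below (Propositions~3.4 and~3.3 there),
the exchange of two vertices in an ordering (Theorem~3.8),
the passage to a tournament (Lemma~3.9),
and the reversal of a path to change two parities (Proposition~3.12), which is the standard $T$-join argument.
All of them are proved here, and our proofs rely on no cited result.

\section{Notations and definitions}

Throughout, $V$ is a set of $n$ vertices, and congruences are modulo $2$ unless stated otherwise.
A set $B$ of unordered pairs of $V$ is viewed as a graph on $V$, with {\bf size} $|B|$ and degrees $d_B(v)$.
The {\bf sum} $B+B'$ is the symmetric difference of $B$ and $B'$. Sizes and degrees add modulo $2$ under this operation.
We write $K(X)$ for the set of all pairs in $X$, and call it a {\bf $p$-clique} if $|X|=p$.

For a family $\mathcal{X}$ of subsets of $V$, let $\Inv(D;\mathcal{X})$ be the result of inverting all its members in $D$. The arcs that end up reversed are those whose ends form a pair of $\sum_{X \in \mathcal{X}} K(X)$.
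For tournaments $T$ and $T'$ on $V$, let $B(T,T')$ be the set of pairs that they orient differently. Then
\begin{equation}\label{eq:sum}
    T' = \Inv(T;\mathcal{X}) \quad\Longleftrightarrow\quad B(T,T') = \sum_{X \in \mathcal{X}} K(X).
\end{equation}

A vertex is {\bf out-odd} or {\bf out-even} according to the parity of its out-degree.
A transitive tournament has out-degrees $n-1, \dots, 1, 0$, so it has $\lfloor n/2 \rfloor$ out-odd vertices.
By choosing the ordering, we can make these any prescribed $\lfloor n/2 \rfloor$ vertices.

\section{\texorpdfstring{$(=p)$}{(=p)}-invertibility}

We describe the sums of $p$-cliques in Subsection~\ref{subsec:cliques}. The results on tournaments follow in Subsection~\ref{subsec:tournaments}, and those on general oriented graphs in Subsection~\ref{subsec:general}.

\subsection{Sums of \texorpdfstring{$p$}{p}-cliques}\label{subsec:cliques}

\begin{lemma}\label{lem:cliques}
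Let $p \geq 2$ and $n \geq p+2$. A set $B$ of pairs of $V$ is a sum of $p$-cliques if and only if both of the following hold:
\begin{itemize}
\item[\rm(a)] if $p$ is odd, then all degrees of $B$ are even;
\item[\rm(b)] if $\binom{p}{2}$ is even, then $|B|$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
A $p$-clique has size $\binom{p}{2}$ and degrees in $\{0,p-1\}$. Hence it satisfies (a) and (b), and adding it to a set preserves both conditions. This proves necessity.
Conversely, suppose that $B$ satisfies (a) and (b). We add $p$-cliques to $B$ until it is empty.

\medskip
\noindent{\it Step 1: making the size even.}
If $|B|$ is odd, then $\binom{p}{2}$ is odd by (b), and we add any $p$-clique.

\medskip
\noindent{\it Step 2: making the degrees even.}
If some degree is odd, then $p$ is even by (a), and there are two vertices $x,y$ of odd degree.
Take a set $Y$ of $p-1$ other vertices and add $K(Y \cup \{x\}) + K(Y \cup \{y\})$, which consists of the pairs joining $\{x,y\}$ to $Y$.
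This keeps the size even and changes the parity of the degrees of $x$ and $y$ only.
Repeat until all degrees are even.

\medskip
\noindent{\it Step 3: emptying $B$.}
We are allowed to add any $4$-cycle $wxyz$.
Indeed, since $n \geq p+2$, there is a set $Y$ of $p-2$ vertices outside the cycle, and
\[
    K(Y \cup \{w,x\}) + K(Y \cup \{x,y\}) + K(Y \cup \{y,z\}) + K(Y \cup \{z,w\}) = \{wx,xy,yz,zw\},
\]
because every pair meeting $Y$ occurs zero, two or four times on the left.
Adding a $4$-cycle keeps the size and the degrees even.

Fix two vertices $u$ and $v$. For each pair $xy \in B$ disjoint from $\{u,v\}$, add the $4$-cycle $uxyv$.
Now every pair of $B$ meets $\{u,v\}$. Each vertex $x \notin \{u,v\}$ has even degree, so it is joined to both of $u,v$ or to neither.
Thus $B$ consists of some number $k$ of paths $uxv$, and possibly the pair $uv$.
As $|B|$ is even, $uv \notin B$. Hence $k = d_B(u)$ is even.
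The paths therefore pair up into $4$-cycles, and adding these empties $B$.
\end{proof}

\subsection{Characterization of \texorpdfstring{$(=p)$}{(=p)}-invertible tournaments}\label{subsec:tournaments}

\begin{proof}[Proof of Theorem~\ref{thm:equiv} and Corollary~\ref{cor:equiv}]
A pair lies in $B = B(T_1,T_2)$ if and only if it is forward in exactly one of $T_1$ and $T_2$. So
\[
    d_B(i) \equiv |F(T_1,i)| + |F(T_2,i)| \qquad\text{and}\qquad |B| \equiv |F(T_1)| + |F(T_2)|.
\]
If $d_B(1), \dots, d_B(n-1)$ are even, then so is $d_B(n)$. Moreover, $\binom{p}{2}$ is even exactly when $p \equiv 0$ or $1 \pmod 4$.
The two conditions of the theorem are thus (a) and (b), and we conclude by~\eqref{eq:sum} and Lemma~\ref{lem:cliques}.
One pass over the arcs checks them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
By~\eqref{eq:sum} and Lemma~\ref{lem:cliques}, $T$ is $(=p)$-invertible if and only if $B = B(T,L)$ satisfies (a) and (b) for some transitive tournament $L$ on $V$.
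Condition (b) can be dropped.
Indeed, exchanging the first and third vertices in the ordering of $L$ adds a triangle to $B$, which changes the parity of $|B|$ but not that of any degree.

If $p$ is even, then (a) is void, and we are done.
Let $p$ be odd. A pair $vw$ lies in $B$ if and only if $w$ is an out-neighbour of $v$ in exactly one of $T$ and $L$, so $d_B(v) \equiv d^+_T(v) + d^+_L(v)$.
Thus (a) says that $T$ and $L$ have the same out-odd vertices.
Such an $L$ exists if and only if $T$ has $\lfloor n/2 \rfloor$ out-odd vertices, that is, $\lceil n/2 \rceil$ out-even ones.
\end{proof}

\subsection{The algorithm for general oriented graphs}\label{subsec:general}

A {\bf completion} of an oriented graph $D$ is a tournament on $V(D)$ that contains $D$.

\begin{lemma}\label{lem:completion}
An oriented graph $D$ is $(=p)$-invertible if and only if one of its completions is.
\end{lemma}

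\begin{proof}
Inversions that make a completion acyclic also make $D$ acyclic.
Conversely, if $\Inv(D;\mathcal{X})$ is acyclic, then it has a transitive completion $L$. Then $\Inv(L;\mathcal{X})$ is a completion of $D$, and inverting $\mathcal{X}$ turns it back into $L$.
\end{proof}

Theorem~\ref{thm:even} is immediate from Lemma~\ref{lem:completion} and Theorem~\ref{thm:tournament}. We turn to odd $p$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:completion} and Theorem~\ref{thm:tournament}, $D$ is $(=p)$-invertible if and only if some completion has exactly $\lfloor n/2 \rfloor$ out-odd vertices.
Let $C$ be a co-component. Every pair with exactly one end in $C$ is already oriented in $D$, so $\sum_{v \in C} d_T^+(v) = s(C)$ for every completion $T$.
Consequently, in every completion,
\begin{itemize}
\item $a(D)$ is the number of co-components with an odd number of out-odd vertices;
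\item $b(D)$ is the number of co-components with an odd number of out-even vertices.
\end{itemize}
In particular, every completion has at least $a(D)$ out-odd and at least $b(D)$ out-even vertices. This proves necessity.

Now assume the two inequalities. Choose a completion $T$ whose number $k$ of out-odd vertices is as close as possible to $\lfloor n/2 \rfloor$.
The out-degrees of $T$ have the same sum as those of a transitive tournament, so $k \equiv \lfloor n/2 \rfloor$.

Suppose that $k > \lfloor n/2 \rfloor$. Then $k > a(D)$, so some co-component contains two out-odd vertices $x$ and $y$.
They are joined by a path in the complement of the underlying graph of $D$. Reverse the arcs of $T$ along this path.
Reversing an arc changes the parity of the out-degree at both of its ends, so overall only $x$ and $y$ change parity.
We obtain a completion with $k-2 \geq \lfloor n/2 \rfloor$ out-odd vertices, contrary to the choice of $T$.

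If $k < \lfloor n/2 \rfloor$, then $n-k > b(D)$. The same argument, applied to two out-even vertices, gives a completion with $k+2 \leq \lfloor n/2 \rfloor$ out-odd vertices, again a contradiction.
Hence $k = \lfloor n/2 \rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $n = |V(D)|$. If $p=1$ or $p \geq n$, then any $(=p)$-inversion reverses no arc or all arcs, so we just test whether $D$ is acyclic.
Otherwise $2 \leq p \leq n-2$.
For even $p$, the answer is yes by Theorem~\ref{thm:even}.
For odd $p$, we compute the co-components and the numbers $s(C)$ in time $O(n^2)$, and apply Theorem~\ref{thm:criterion}.
\end{proof}

The algorithm can even be made to run in time $O(n+|A(D)|)$.
If the criterion of Theorem~\ref{thm:criterion} fails, then $D$ has more than $n/2$ co-components, any two of which are joined by an arc, so $|A(D)| \geq (n^2-1)/8$.
In the last case of the proof we may therefore answer yes at once when $D$ has fewer arcs than this. Otherwise $n^2 = O(|A(D)|)$.

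\end{document}
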